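\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\dv}{\dot\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A Beltrami Theorem with prescribed curvature]{Finsler metrics of constant curvature in a projective class and a Beltrami Theorem with prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a smooth spray is locally projectively related to a Finsler metric of constant flag curvature if and only if its Weyl tensor (in dimension two, its Berwald--Weyl curvature) vanishes, and that the constant can then be any real number. Each such metric is determined by its values and those of its projective factor on one tangent space. These data are arbitrary for non-positive curvature and form a dense proper subset for positive curvature. Every sufficiently small coordinate ball carries exactly one complete metric of curvature $-1$ with the given geodesics. As an application we give explicit complete, reversible Finsler metrics of flag curvature $-1$ that are not projectively flat.
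\end{abstract}

\maketitle

\section{Introduction}

In dimension at least $3$, the theorems of Beltrami and Weyl describe the Riemannian metrics of constant curvature that have the geodesics of a given affine connection. Such metrics exist locally exactly when the projective Weyl tensor vanishes. The geodesics are then straight lines in suitable coordinates, and every value of the curvature occurs.

In Finsler geometry, neither constant flag curvature nor the vanishing of the Weyl tensor forces the geodesics to be straight. Bucataru and Cre\c tu \cite[Theorem 5.2]{BC1} proved that a Finsler metric projectively related to one of constant curvature has constant curvature precisely when the projective factor is a Hamel function. This was extended to dimension $2$ in \cite{BC2} and reproved in \cite{BF}, and a version for sprays appears in \cite{Yang}. These results test a given pair of metrics. They do not say which projective classes contain a metric of constant curvature, which constants occur, or how many metrics pass the test. We answer these questions locally in Theorems \ref{thm:class} and \ref{thm:main}:

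\emph{In dimension at least $3$, a spray is locally projectively related to a Finsler metric of constant flag curvature if and only if its Weyl tensor vanishes. The curvature $\kappa$ can then be prescribed arbitrarily. The metric is determined by its values and those of the projective factor on one tangent space. These data are free if $\kappa\leq 0$, and they fill a dense proper subset if $\kappa>0$.}

In particular, in these dimensions every Finsler metric of scalar flag curvature shares its geodesics, locally, with metrics of flag curvature $-1$, $0$ and $1$. The theorem also holds in dimension $2$, with the Berwald--Weyl curvature in place of the Weyl tensor. The spray need not be analytic, and the metrics are defined and strongly convex in all directions. For $\kappa<0$ they can be chosen complete (Theorem \ref{thm:complete}). In Section \ref{sec:ex} this gives, in every dimension $n\geq3$, complete reversible metrics of flag curvature $-1$ on a ball that are not Hilbert metrics. We are not aware of earlier examples with these properties.

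Our main tool is the Funk-type equation \eqref{funk}. For the flat spray it goes back to Berwald \cite{Berwald}. The classification in that projective class is due to Shen \cite{Shen03} and Li \cite{Li}, and was completed for $\kappa>0$ by Li, Liu and Zhang \cite[Theorems A and B]{LLZ}. Theorem \ref{thm:class} extends it to every projective class that contains a metric of constant curvature. For general sprays, existence for $\kappa=0$ is essentially due to Crampin \cite{Cr1,Cr2}, who showed that the sprays considered here are locally projectively $R$-flat. Yang \cite{Yang} proved that $R$-flat sprays have local Funk functions, and recorded the identities satisfied by a difference of two Funk functions and by a complex one. Our treatment of $\kappa\leq0$ builds on these ideas. It adds control of the initial values on a whole tangent space, which gives strong convexity and the classification.

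The case $\kappa>0$ is harder, because the equation is elliptic and its initial value problem is in general not solvable. The idea of describing such metrics by complex hypersurfaces of a twistor space comes from Bryant \cite{Bryant} and Mettler \cite{Mettler}. The latter paper also reports on unpublished notes of Bryant about spheres with closed geodesics. The local existence theorem of \cite{Mettler} works near a single geodesic, and it yields generalised Finsler structures subject to a positivity condition. A Finsler metric requires a hypersurface over the whole sphere of geodesics through a point. We construct one in Theorem \ref{thm:dense}, using the method of H\"ormander and Wermer \cite{HW} for solving the $\bar\partial$-equation in thin tubes.

\section{Sprays and their curvature $1$-form}

Throughout, $M$ is a smooth manifold of dimension $n\geq 2$, and $T_0M$ is its slit tangent bundle, with induced coordinates $(x^i,y^i)$. Functions are smooth, and homogeneity means positive homogeneity in $y$. We write $\dv_i=\partial/\partial y^i$ and $\CC=y^i\dv_i$.

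A \emph{spray} is a vector field $S=y^i\partial/\partial x^i-2G^i\dv_i$ on $T_0M$ with $2$-homogeneous coefficients $G^i$. It is \emph{reversible} if $G^i(x,-y)=G^i(x,y)$. We put
\[
N^j_i=\dv_iG^j,\quad \delta_i=\frac{\partial}{\partial x^i}-N^j_i\dv_j,\quad d_Jf=\dv_if\,dx^i,\quad d_hf=\delta_if\,dx^i .
\]
Then $S=y^i\delta_i$ and $[\CC,\delta_i]=0$, and $[\delta_i,\dv_j]$ is symmetric in $i,j$. The curvature tensor and the Jacobi endomorphism are given by $[\delta_i,\delta_j]=R^k_{ij}\dv_k$ and $R^k_j=y^iR^k_{ij}$. They satisfy $3R^k_{ij}=\dv_iR^k_j-\dv_jR^k_i$, and we have
\begin{equation}\label{br}
[S,\dv_i]=-\delta_i+N^j_i\dv_j,\qquad [S,\delta_i]=N^j_i\delta_j+R^j_i\dv_j .
\end{equation}

The spray is \emph{$R$-flat} if $R^k_j=0$, and \emph{isotropic} if $R^k_j=\rho\,\delta^k_j-\alpha_jy^k$ for some functions $\rho,\alpha_j$. The \emph{curvature $1$-form} $\xi=\xi_idx^i$ of an isotropic spray is defined by $3\xi_i=\alpha_i+\dv_i\rho$. Its components are $1$-homogeneous, and
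\begin{equation}\label{Rxi}
y^i\xi_i=\rho,\qquad [\delta_i,\delta_j]=\xi_i\dv_j-\xi_j\dv_i-(\dv_i\xi_j-\dv_j\xi_i)\,\CC .
\end{equation}
In particular, $\xi$ determines the Jacobi endomorphism.

\begin{defn}
A spray is \emph{Weyl-flat} if it is isotropic and $d_h\xi=0$, that is, $\delta_i\xi_j=\delta_j\xi_i$.
\end{defn}

For $n\geq3$, isotropy is equivalent to the vanishing of the Weyl tensor \cite{Shen01}, and it implies $d_h\xi=0$ \cite[\S2]{BC2}. For $n=2$, every spray is isotropic, and $d_h\xi$ is the Berwald--Weyl curvature up to a constant factor.

Two sprays are \emph{projectively related} if they have the same oriented unparametrised geodesics. Equivalently, $\widetilde S=S-2P\CC$ for a $1$-homogeneous function $P$, the \emph{projective factor}. If $S$ is isotropic then so is $\widetilde S$, and by \cite[(4.8)]{BM} and \cite[\S3]{BC2},
\begin{equation}\label{change}
\widetilde\delta_i=\delta_i-P\dv_i-(\dv_iP)\,\CC,\qquad
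\widetilde\xi=\xi+Pd_JP-d_hP,\qquad d_{\widetilde h}\widetilde\xi=d_h\xi .
\end{equation}
Hence Weyl-flatness is a property of the projective class.

\section{Finsler metrics of constant curvature and a Funk-type equation}

A \emph{Minkowski norm} is a $1$-homogeneous function $\psi$ on a vector space such that, away from the origin, $\psi$ is smooth and positive and $\psi^2$ has positive definite Hessian. A \emph{Finsler metric} is a smooth function $F$ on $T_0M$ that restricts to a Minkowski norm on each tangent space. It is \emph{reversible} if $F(x,-y)=F(x,y)$. By compactness of the unit sphere, a $1$-homogeneous function that is a Minkowski norm on $T_{x_0}M$ is a Finsler metric over a neighbourhood of $x_0$.

The geodesic spray of $F$ is the only spray for which $d_hF=0$. It is isotropic exactly when $F$ has scalar flag curvature \cite[Lemma 8.2.2]{Shen01}. The metric has \emph{constant flag curvature} $\kappa$ if $R^k_j=\kappa(F^2\delta^k_j-F\dv_jF\,y^k)$. Equivalently, its geodesic spray is isotropic with $\xi=\kappa Fd_JF$. This spray is then Weyl-flat, since $d_hF=0$ and $d_hd_JF=-d_Jd_hF=0$.

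\begin{prop}\label{prop:system}
Let $S$ be an isotropic spray, $F$ a Finsler metric and $P$ a $1$-homogeneous function. Then $F$ has geodesic spray $S-2P\CC$ and constant flag curvature $\kappa$ if and only if
\begin{equation}\label{system}
d_hF=d_J(PF),\qquad d_hP=Pd_JP-\kappa Fd_JF+\xi .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{change}, the first equation says $d_{\widetilde h}F=0$ and the second says $\widetilde\xi=\kappa Fd_JF$.
\end{proof}

We study \eqref{system} through the \emph{Funk-type equation}
\begin{equation}\label{funk}
d_hZ=Zd_JZ+\xi
\end{equation}
for a real or complex $1$-homogeneous function $Z$. Expanding the product $Zd_JZ$ shows that \eqref{system} is equivalent to the following conditions:
\begin{itemize}
\item[$C_-)$] for $\kappa<0$, both functions $P\pm\sqrt{-\kappa}\,F$ satisfy \eqref{funk};
\item[$C_0)$] for $\kappa=0$, the function $P$ satisfies \eqref{funk}, and $d_{\widetilde h}F=0$;
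\item[$C_+)$] for $\kappa>0$, the function $P+\ii\sqrt{\kappa}\,F$ satisfies \eqref{funk}.
\end{itemize}

In the rest of this section and in the next one, $S$ is Weyl-flat. We fix a chart $U$ centred at a point $x_0$ and use its Euclidean norm and scalar product. The unit sphere of $T_{x_0}M$ is denoted by $\Sph$. A \emph{solution near $x_0$} is a $1$-homogeneous solution of \eqref{funk} on $T_0U'$, for some neighbourhood $U'$ of $x_0$. Its \emph{initial value} is $Z(x_0,\cdot)$.

We introduce an additional variable $z$ and the vector fields
\begin{equation}\label{X}
X_i=\delta_i-z\dv_i+\xi_i\partial_z,\qquad E=\CC+z\partial_z .
\end{equation}
On the graph $z=Z$ of a $1$-homogeneous function we have
\begin{equation}\label{e}
E(z-Z)=0,\qquad X_i(z-Z)=-e_i,\quad\text{where } e_i=\delta_iZ-Z\dv_iZ-\xi_i .
\end{equation}

\begin{lem}\label{lem:inv}
The vector fields \eqref{X} satisfy
\[
[E,X_i]=0,\qquad [X_i,X_j]=-(\dv_i\xi_j-\dv_j\xi_i)E .
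\]
\end{lem}

\begin{proof}
Each term of $X_i$ is invariant under the dilations $(y,z)\mapsto(\lambda y,\lambda z)$, which gives the first relation. Using the symmetry of $[\delta_i,\dv_j]$, we find
\[
[X_i,X_j]=[\delta_i,\delta_j]-\xi_i\dv_j+\xi_j\dv_i
+\big(\delta_i\xi_j-\delta_j\xi_i-z(\dv_i\xi_j-\dv_j\xi_i)\big)\partial_z .
\]
The second relation now follows from \eqref{Rxi} and $d_h\xi=0$.
\end{proof}

\begin{prop}\label{prop:real}
Every real $1$-homogeneous function $\zeta$ on $T_{x_0}M\setminus\{0\}$ is the initial value of a real solution near $x_0$. Two such solutions coincide over a neighbourhood of $x_0$.
\end{prop}

\begin{proof}
The quotient of $T_0U\times\R$ by the flow of $E$ is $U\times\Sph\times\R$. By Lemma \ref{lem:inv}, the $X_i$ descend to commuting vector fields $Y_i$ on it, and $Y_ix^j=\delta^j_i$. By \eqref{e}, a function $Z$ is a solution if and only if the $Y_i$ are tangent to the graph of its restriction to $|y|=1$.

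For small $a\in\R^n$ and $y\in\Sph$, let $\Psi(a,y)$ be the image of $(0,y,\zeta(y))$ under the time-one flow of $a^iY_i$. It has the form $(a,p_a(y),b_a(y))$, where $p_0$ is the identity. Since $\Sph$ is compact, $p_a$ is a diffeomorphism for small $a$. The image of $\Psi$ is therefore the graph of $Z(a,\cdot)=b_a\circ p_a^{-1}$. As the $Y_i$ commute, $\partial\Psi/\partial a^i=Y_i\circ\Psi$, so $Z$ is a solution. The graph of any other solution with initial value $\zeta$ is tangent to the $Y_i$, and hence contains $\Psi(a,y)$ for small $a$.
\end{proof}

\section{Complex solutions of the Funk-type equation}

Now let $z$ range over the upper half-plane $\HH$, and read $\partial_z$ in \eqref{X} as the complex derivative. Formulae \eqref{e} and Lemma \ref{lem:inv} remain valid. Consider
\[
Q=\{(x,y):\ |x|<\varepsilon_0,\ |y|=1,\ \langle x,y\rangle=0\},\qquad \TT=Q\times\HH .
\]
On $Q$ we have $\CC|y|^2=2$, $\CC\langle x,y\rangle=0$ and $S\langle x,y\rangle=1-2\langle x,G\rangle$. For small $\varepsilon_0$, the fields $\CC$ and $S$ therefore span a complement of $TQ$. We identify $\Sph$ with the subset $x=0$ of $Q$.

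The next two lemmas adapt the twistor construction of \cite{Mettler} to sprays.

\begin{lem}\label{lem:complex}
Let $\VV$ be the complex span of $X_1,\dots,X_n,E,\partial_{\bar z}$ on $T_0U\times\HH$. Then $\TT$ is a complex manifold of dimension $n$ whose $(0,1)$-vectors are the elements of $\VV$ tangent to $\TT$.
\end{lem}

\begin{proof}
The bundle $\VV$ has rank $n+2$. It is involutive by Lemma \ref{lem:inv}, because the coefficients in \eqref{X} are holomorphic in $z$. The sum $\VV+\overline\VV$ contains $\partial_z$ and $\partial_{\bar z}$, hence $(z-\bar z)\dv_i$, and hence $\delta_i$. So it has the full rank $2n+2$, and $\VV\cap\overline\VV$ has rank $2$. This intersection is spanned by the real vector fields
\[
\widehat\CC=\CC+z\partial_z+\bar z\partial_{\bar z},\qquad
\widehat S=S+(z^2+\rho)\partial_z+(\bar z^2+\rho)\partial_{\bar z},
\]
which equal $E$ and $y^iX_i+zE$ modulo $\partial_{\bar z}$. They span a complement of $T\TT$. Thus, along $\TT$,
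\begin{equation}\label{split}
\VV=T^{0,1}\oplus\mathbb C\widehat\CC\oplus\mathbb C\widehat S,\qquad\text{where } T^{0,1}=\VV\cap(\mathbb C\otimes T\TT).
\end{equation}
The bundle $T^{0,1}$ has rank $n$, is involutive, and meets its conjugate only in zero. The Newlander--Nirenberg theorem \cite{NN} completes the proof.
\end{proof}

Contracting \eqref{funk} with $y^i$ gives the Riccati equation
\begin{equation}\label{ric}
SZ=Z^2+\rho .
\end{equation}

\begin{lem}\label{lem:graph}
Let $w$ be an $\HH$-valued function on a neighbourhood of $\Sph$ in $Q$. Over a neighbourhood of $x_0$, it has a unique $1$-homogeneous extension $Z$ satisfying \eqref{ric}. This extension is a solution near $x_0$ if and only if the graph of $w$, over some neighbourhood of $\Sph$, is a complex hypersurface of $\TT$.
\end{lem}

\begin{proof}
Let $\phi_t$ be the flow of $S$. By transversality and the compactness of $\Sph$, the map $(\lambda,t,q)\mapsto\lambda\phi_t(q)$ is a diffeomorphism onto its image for $\lambda>0$, small $t$, and $q\in Q$ near $\Sph$. The image contains $T_0U'$ for a neighbourhood $U'$ of $x_0$. We obtain $Z$ by solving \eqref{ric} along $\phi_t(q)$ with initial value $w(q)$, and extending homogeneously. Both sides of \eqref{ric} are $2$-homogeneous, so it holds on the whole image.

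From \eqref{br}, \eqref{ric} and $d_h\xi=0$ we get
\begin{align*}
S(\delta_iZ)&=2Z\delta_iZ+\delta_i\rho+N^j_i\delta_jZ+\rho\,\dv_iZ-\alpha_iZ,\\
S(\dv_iZ)&=2Z\dv_iZ+\dv_i\rho-\delta_iZ+N^j_i\dv_jZ,\\
S\xi_i&=y^j\delta_i\xi_j=\delta_i\rho+N^j_i\xi_j .
\end{align*}
Since $\alpha_i+\dv_i\rho=3\xi_i$, these combine to
\[
Se_i=3Ze_i+N^j_ie_j .
\]
This is a linear system along the flow, and the $e_i$ are homogeneous. Hence $Z$ is a solution near $x_0$ if and only if the $e_i$ vanish on $Q$ near $\Sph$.

Put $g=z-Z$ and consider a point $(q,w(q))$. There $dg$ annihilates $E$, $\partial_{\bar z}$, $\widehat\CC$ and, by \eqref{ric}, $\widehat S$. By \eqref{e} and \eqref{split}, the $e_i$ vanish at $q$ if and only if $dg$ annihilates $T^{0,1}$, that is, if and only if $dg$ is complex linear on $T\TT$. Now $dg$ is a complex linear isomorphism on the complex line tangent to $\{q\}\times\HH$. So it is complex linear on $T\TT$ exactly when its kernel is a complex subspace. This kernel is the tangent space of the graph of $w$.
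\end{proof}

Let $\mathcal D$ be the set of $1$-homogeneous functions $\zeta:T_{x_0}M\setminus\{0\}\to\HH$, with the $C^\infty$ topology of their restrictions to $\Sph$. For $\zeta\in\mathcal D$ we define submanifolds of $\TT$ by
\[
L_\zeta=\{(0,y,\zeta(y)):y\in\Sph\},\qquad
L'_\zeta=\{(0,y,\zeta(y)+t):y\in\Sph,\ t\in\R\}.
\]
Their dimensions are $n-1$ and $n$, and both are totally real. Indeed, an element of $\VV$ that annihilates the $x^i$ and $|y|^2$ is a multiple of $\partial_{\bar z}$. If it also annihilates $\im(z-\zeta(y))$, it is zero.

Lemma \ref{lem:graph} and the implicit function theorem give the following criterion.
\begin{itemize}
\item[$(*)$] If a holomorphic function $f$ near $L_\zeta$ satisfies $f=0$ and $\partial_zf\neq0$ on $L_\zeta$, then $\zeta$ is the initial value of a solution near $x_0$.
\end{itemize}

\begin{prop}\label{prop:unique}
\leavevmode
\begin{itemize}
\item[i)] Two solutions near $x_0$, whose initial values lie in $\mathcal D$ and agree on a non-empty open subset of $\Sph$, coincide over a neighbourhood of $x_0$.
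\item[ii)] If $S$ is real analytic, then $\zeta\in\mathcal D$ is the initial value of a solution near $x_0$ if and only if it is real analytic.
\end{itemize}
\end{prop}

\begin{proof}
i) Restrict both solutions to a small connected neighbourhood $Q'$ of $\Sph$ in $Q$. By Lemma \ref{lem:graph}, the two graphs are connected, closed complex hypersurfaces $\Sigma_1,\Sigma_2$ of $Q'\times\HH$. They share a totally real submanifold of dimension $n-1=\dim_{\mathbb C}\Sigma_1$. A local holomorphic defining function of $\Sigma_2$ vanishes on this submanifold, and therefore on an open subset of $\Sigma_1$. The identity theorem gives $\Sigma_1=\Sigma_2$, and we conclude by the uniqueness in Lemma \ref{lem:graph}.

ii) We use an analytic chart. The complex structure of $\TT$ then has real analytic coefficients, so by the analytic Frobenius theorem its holomorphic coordinates are real analytic on $Q\times\HH$. A complex hypersurface is thus a real analytic submanifold, and Lemma \ref{lem:graph} shows that initial values are analytic.

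Conversely, if $\zeta$ is analytic, then $L'_\zeta$ is an analytic totally real submanifold of maximal dimension. The analytic function $t$ on it extends to a holomorphic function $f$ on a neighbourhood. On $L_\zeta$ we have $f=0$ and $\partial_zf=1$, so $(*)$ applies.
\end{proof}

For a smooth spray we still have to show that some element of $\mathcal D$ is an initial value. We use three classical facts. For the first two see \cite{HW,NW}. The third is H\"ormander's $L^2$ theorem in the form of \cite[Chapter VIII, \S6]{Demailly}.
\begin{itemize}
\item[$A_1)$] The squared distance to a compact totally real submanifold is smooth and strictly plurisubharmonic near it.
\item[$A_2)$] A smooth function on a totally real submanifold has a smooth extension $f$ such that $\bar\partial f$ vanishes to infinite order on the submanifold.
\item[$A_3)$] Let $(\Omega,\omega)$ be a K\"ahler manifold with a smooth plurisubharmonic exhaustion function, and let $\vartheta$ be a smooth function with $\ii\partial\bar\partial\vartheta+\operatorname{Ric}(\omega)\geq\omega$. For each smooth $\bar\partial$-closed $(0,1)$-form $\beta$ with $\int|\beta|^2e^{-\vartheta}<\infty$, there is a smooth $u$ with $\bar\partial u=\beta$ and $\int|u|^2e^{-\vartheta}\leq\int|\beta|^2e^{-\vartheta}$.
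\end{itemize}

\begin{thm}\label{thm:dense}
Every $\zeta\in\mathcal D$ is a limit in $\mathcal D$ of initial values of solutions near $x_0$. If $S$ is reversible and $\zeta(-y)=-\overline{\zeta(y)}$, the approximating initial values can be chosen with the same symmetry.
\end{thm}

\begin{proof}
By $A_2$, we extend the function $t$ from $L'_\zeta$ to a function $f_0$ such that $\bar\partial f_0$ vanishes to infinite order on $L'_\zeta$. On $L_\zeta$ we have $f_0=0$, $\partial_{\bar z}f_0=0$ and $\partial_zf_0=1$. Therefore
\begin{equation}\label{f0}
f_0(0,y,\zeta(y)+s)=s+O(|s|^2),\qquad y\in\Sph,\ s\in\mathbb C .
\end{equation}

Let $r$ be the distance to $L_\zeta$ for a Hermitian metric, and let $\Omega_\eta=\{r<\eta\}$. We call a quantity \emph{negligible} if it is $O(\eta^m)$ for every $m$ as $\eta\to0$. All $C^k$ norms of $\bar\partial f_0$ on $\Omega_\eta$ are negligible.

By $A_1$, the form $\omega=\ii\partial\bar\partial r^2$ is K\"ahler near the closure of some relatively compact tube $\Omega_{\eta_0}$. For a large constant $K$, the weight $\vartheta=Kr^2$ satisfies the inequality in $A_3$ on this tube. For $\eta<\eta_0$, the function $-\log(\eta^2-r^2)$ is a plurisubharmonic exhaustion of $\Omega_\eta$. Hence $A_3$ provides $u_\eta$ on $\Omega_\eta$ with $\bar\partial u_\eta=\bar\partial f_0$. Its $L^2$ norm is negligible, because $\omega$ and $\vartheta$ do not depend on $\eta$.

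There are finitely many holomorphic charts and a constant $c>0$ such that, for small $\eta$, each point of $\Omega_{\eta/2}$ is the centre of a coordinate ball of radius $c\eta$ contained in $\Omega_\eta$. On such a ball, the Euclidean Laplacian of $u_\eta$ is a constant linear combination of first derivatives of the coefficients of $\bar\partial f_0$. After rescaling to the unit ball, the interior $C^k$ estimate for the Laplacian loses only a fixed power of $\eta$ for each $k$. So all $C^k$ norms of $u_\eta$ on $\Omega_{\eta/2}$ are negligible.

Choose a cut-off function $\chi_\eta=\chi(r^2/\eta^2)$ that equals $1$ on $\Omega_{\eta/4}$ and has support in $\Omega_{\eta/2}$. Then
\[
f_\eta=f_0-\chi_\eta u_\eta
\]
is defined on a fixed neighbourhood of $L_\zeta$ and is holomorphic on $\Omega_{\eta/4}$. All $C^k$ norms of $f_\eta-f_0$ are negligible. By \eqref{f0} and the implicit function theorem, for small $\eta$ the equation
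\[
f_\eta(0,y,\zeta(y)+s)=0
\]
has a unique root $s=s_\eta(y)$ in a fixed small disc. This root is smooth in $y\in\Sph$, and all its $C^k$ norms are negligible.

Let $\zeta_\eta$ be the homogeneous extension of $\zeta+s_\eta$. Then $\zeta_\eta\to\zeta$ in $\mathcal D$. Since $s_\eta=O(\eta^2)$, the sphere $L_{\zeta_\eta}$ lies in $\Omega_{\eta/4}$ for small $\eta$. Thus $f_\eta$ is holomorphic near this sphere, vanishes on it, and has $\partial_zf_\eta$ close to $1$ there. By $(*)$, $\zeta_\eta$ is an initial value.

Suppose finally that $S$ is reversible and $\zeta(-y)=-\overline{\zeta(y)}$. The functions $N^j_i$ and $\xi_i$ are odd in $y$. So the involution $\sigma(x,y,z)=(x,-y,-\bar z)$ sends $X_i,E,\partial_{\bar z}$ to $\overline{X_i},\overline E,-\partial_z$, and is antiholomorphic on $\TT$. It preserves $L_\zeta$ and acts on the variables of \eqref{f0} by $(y,s)\mapsto(-y,-\bar s)$. Take the Hermitian metric $\sigma$-invariant, and replace $f_0$ and $f_\eta$ by their images under $f\mapsto\frac12(f-\overline{f\circ\sigma})$. This preserves \eqref{f0}, the estimates, and holomorphy on $\Omega_{\eta/4}$. The zero set of $f_\eta$ is now $\sigma$-invariant, so uniqueness of the root gives $s_\eta(-y)=-\overline{s_\eta(y)}$.
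\end{proof}

\section{A Finslerian Beltrami Theorem with prescribed curvature}

An \emph{initial pair} at $x_0$ consists of a Minkowski norm $\psi$ on $T_{x_0}M$ and a real $1$-homogeneous function $\varphi$ on $T_{x_0}M\setminus\{0\}$. A Finsler metric $F$ with geodesic spray $S-2P\CC$ has the initial pair $(F(x_0,\cdot),P(x_0,\cdot))$. We call a pair \emph{$\kappa$-admissible} if it arises in this way from a metric of constant flag curvature $\kappa$ on a neighbourhood of $x_0$.

\begin{thm}\label{thm:class}
Let $S$ be a Weyl-flat spray, $x_0\in M$ and $\kappa\in\R$.
\begin{itemize}
\item[i)] On a connected open set containing $x_0$, there is at most one Finsler metric of constant flag curvature $\kappa$ that is projectively related to $S$ and has a given initial pair.
\item[ii)] If $\kappa\leq0$, every initial pair is $\kappa$-admissible.
\item[iii)] If $\kappa>0$, the $\kappa$-admissible pairs form a $C^\infty$-dense proper subset of the initial pairs. Two of them that agree on a non-empty open set are equal.
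\item[iv)] If $\kappa>0$ and $S$ is real analytic, the $\kappa$-admissible pairs are exactly the real analytic ones.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{prop:system}, we have to solve \eqref{system} with initial values $(\psi,\varphi)$. For any solution, $F$ is a Finsler metric near $x_0$, since $\psi$ is a Minkowski norm.

For $\kappa<0$, apply Proposition \ref{prop:real} to the two functions $\varphi\pm\sqrt{-\kappa}\,\psi$. By $C_-$, this gives local existence and uniqueness.

For $\kappa=0$, Proposition \ref{prop:real} determines $P$ from $\varphi$. By \eqref{change}, the spray $\widetilde S=S-2P\CC$ has $\widetilde\xi=0$. So the fields $\widetilde\delta_i$ commute with each other and with $\CC$. For small $a\in\R^n$, the time-one flow of $a^i\widetilde\delta_i$ gives a homogeneous diffeomorphism $\Pi_a:T_{x_0}M\setminus\{0\}\to T_aM\setminus\{0\}$. The maps $a\mapsto\Pi_a(y)$ parametrise the integral manifolds of the $\widetilde\delta_i$. Hence $F(a,\cdot)=\psi\circ\Pi_a^{-1}$ is the unique local solution of $d_{\widetilde h}F=0$ with initial value $\psi$. By $C_0$, this completes the proof of ii).

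For $\kappa>0$, condition $C_+$ shows that $(\psi,\varphi)$ is admissible exactly when $\varphi+\ii\sqrt\kappa\,\psi$ is the initial value of a solution near $x_0$. Proposition \ref{prop:unique} gives local uniqueness, statement iv), and the last claim of iii). Theorem \ref{thm:dense} gives density, because being a Minkowski norm is a $C^2$-open condition. If we change $\varphi$ in an admissible pair only inside a small cone, the last claim of iii) shows that the new pair is not admissible. So the subset is proper.

For i), consider the points $x$ at which two such metrics have the same initial pair. They form a non-empty closed set. It is open by the local uniqueness just proved, applied at $x$.
\end{proof}

\begin{thm}[Beltrami Theorem with prescribed curvature]\label{thm:main}
For a smooth spray $S$ on a manifold of dimension $n\geq2$, the following conditions are equivalent:
\begin{itemize}
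\item[i)] $S$ is Weyl-flat;
\item[ii)] near each point, $S$ is projectively related to a Finsler metric of constant flag curvature;
\item[iii)] for every $\kappa\in\R$, near each point, $S$ is projectively related to a Finsler metric of constant flag curvature $\kappa$.
\end{itemize}
If $S$ is reversible, the metrics in iii) can be chosen reversible.
\end{thm}

\begin{proof}
Theorem \ref{thm:class} shows that i) implies iii), which implies ii). The geodesic spray of a metric of constant flag curvature is Weyl-flat, so ii) implies i) by \eqref{change}.

Let $S$ be reversible. There is a $\kappa$-admissible pair with $\psi$ even and $\varphi$ odd. For $\kappa\leq0$ take $(|y|,0)$, and for $\kappa>0$ apply the second part of Theorem \ref{thm:dense} to $\zeta=\ii|y|$. Let $F$ be the corresponding metric and $P$ its projective factor. The metric $F(x,-y)$ also has flag curvature $\kappa$, and it is projectively related to $S$ with factor $-P(x,-y)$. It has the same initial pair as $F$, so it equals $F$ by Theorem \ref{thm:class} i).
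\end{proof}

We can now list the metrics that pass the test of Bucataru and Cre\c tu.

\begin{cor}
Let $F$ be a Finsler metric in dimension $n\geq3$.
\begin{itemize}
\item[i)] For any fixed $\kappa\in\R$, the metric $F$ has scalar flag curvature if and only if it is locally projectively related to a Finsler metric of constant flag curvature $\kappa$.
\item[ii)] Suppose that $F$ has constant flag curvature. The germs at $x_0$ of Finsler metrics that are projectively related to $F$ by a Hamel factor, $d_hd_JP=0$, correspond bijectively to the triples $(\kappa,\psi,\varphi)$ with $\kappa\in\R$ and $(\psi,\varphi)$ a $\kappa$-admissible pair.
\end{itemize}
\end{cor}

\begin{proof}
Statement i) is Theorem \ref{thm:main} for the geodesic spray of $F$. By \cite[Theorem 5.2]{BC1}, the metrics in ii) are those of constant flag curvature in the projective class, so Theorem \ref{thm:class} applies.
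\end{proof}

We call a Finsler metric \emph{complete} if its geodesics are defined on all of $\R$. For the flat spray, the next result is Hilbert's construction together with its characterisation by Funk and Berwald; see \cite{Troyanov}. The uniqueness argument is the classical one.

\begin{thm}\label{thm:complete}
Let $S$ be a Weyl-flat spray, and fix a chart centred at $x_0$. For every sufficiently small $\varepsilon>0$, the ball $B=\{|x|<\varepsilon\}$ carries a complete Finsler metric $F$ of flag curvature $-1$ that is projectively related to $S$. Any complete Finsler metric of constant flag curvature on $B$ that is projectively related to $S$ is a constant multiple of $F$. If $S$ is reversible, then so is $F$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:real} and \eqref{change}, we may replace $S$ near $x_0$ by a projectively related $R$-flat spray. Let $\gamma(t,x,y)$ be its geodesic with initial data $(x,y)$.

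For unit vectors $u$ we have $\gamma(t,x,u)=x+tu+t^2\theta(t,x,u)$ with $\theta$ smooth. Hence $\gamma(1,x,y)-x-y$ has $y$-derivatives of order $k=0,1,2$ that are $O(|y|^{2-k})$, uniformly for small $x$. For small $\varepsilon$ and all $x\in B$, the function $\nu(y)=|\gamma(1,x,y)|^2$ is therefore $C^1$ on $|y|\leq3\varepsilon$, with positive definite Hessian for $y\neq0$. Moreover, $\nu(0)<\varepsilon^2$, while $\nu>\varepsilon^2$ on $|y|=3\varepsilon$. So $\{\nu<\varepsilon^2\}$ is a neighbourhood of the origin with smooth, strongly convex boundary, which each ray from the origin meets once and transversally.

It follows that $\gamma$ leaves $B$ transversally at a first time $t_+(x,y)>0$, and that $t_+$ is smooth on $T_0B$. The function $Z_+=1/t_+$ is the gauge of $\{\nu<\varepsilon^2\}$, so it is a Finsler metric on $B$. The same argument for $\gamma(-1,x,y)$ gives the backward exit time $t_-<0$, and shows that $-Z_-$ is a Finsler metric, where $Z_-=1/t_-$.

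We claim that $Z_\pm$ satisfy \eqref{funk} with $\xi=0$. The flow property gives $(S-\partial_t)\gamma=0$. By \eqref{br} with $R^j_i=0$, the functions $W_i=(\dv_i-t\delta_i)\gamma$ satisfy
\[
(S-\partial_t)W_i=N^j_iW_j .
\]
They vanish for $t=0$, and hence for all $t$. Differentiating $|\gamma(t_\pm,x,y)|^2=\varepsilon^2$ and using transversality, we get $\dv_it_\pm=t_\pm\delta_it_\pm$. This says $\delta_iZ_\pm=Z_\pm\dv_iZ_\pm$, as claimed.

A sum of Minkowski norms is a Minkowski norm, so
\begin{equation}\label{hilbert}
F=\frac12\left(\frac1{t_+}-\frac1{t_-}\right)
\end{equation}
is a Finsler metric on $B$. By $C_-$, with $P=\frac12(Z_++Z_-)$, it is projectively related to $S$ and has flag curvature $-1$. Along a geodesic of $S$,
\[
2F(\gamma,\dot\gamma)=\frac{1}{t_+-t}+\frac{1}{t-t_-}.
\]
The integral of this function diverges at both ends of $(t_-,t_+)$, so $F$ is complete.

Let $\widetilde F$ be a complete metric of constant flag curvature $\kappa$ on $B$, with geodesic spray $S-2\widetilde P\CC$. Put $q(t)=1/\widetilde F(\gamma,\dot\gamma)$. Contracting \eqref{system} with $y^i$ gives $\dot q=-2\widetilde Pq$ and $d\widetilde P/dt=\widetilde P^2-\kappa/q^2$. Therefore
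\[
2q\ddot q-\dot q^2=4\kappa .
\]
Differentiating once more shows that $q$ is a polynomial of degree at most $2$. By completeness, $\int dt/q$ diverges at $t_\pm$, so $q=c(t_+-t)(t-t_-)$ with $c>0$. Then $c^2(t_+-t_-)^2=-4\kappa$. Thus $\kappa<0$, and evaluating at $t=0$ gives $\widetilde F=F/\sqrt{-\kappa}$.

If the original spray is reversible, this uniqueness applies to $F(x,-y)$ and proves the last claim.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The flat spray}

For $G^i=0$, the functions $z$ and $y+zx$ are first integrals of the fields $X_i$. The solution in Proposition \ref{prop:real} is therefore given by $Z=\zeta(y+Zx)$, which is the implicit formula of \cite{Shen03,Li}. Parts i) and iv) of Theorem \ref{thm:class} become the uniqueness and admissibility statements of \cite{LLZ}, and \eqref{hilbert} is the Klein metric.

\subsection{A reversible $R$-flat spray that is not projectively flat}

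Let $n\geq3$, and put
\[
Ax=(-x^2,x^1,0,\dots,0),\qquad \mu(v)=\frac{(v^3)^3}{|v|^2}.
\]
The function $\mu$ is odd, $1$-homogeneous and Lipschitz, and it is invariant under the rotations $e^{tA}$. For small $|x|$, the map
\begin{equation}\label{yv}
v\longmapsto y=v+\mu(v)Ax
\end{equation}
differs from the identity by a contraction. It is therefore an odd, homogeneous, analytic diffeomorphism of $\R^n\setminus\{0\}$. In the coordinates $(x,v)$ we have $\CC=v\cdot\partial_v$, and we define
\[
S=(v+\mu Ax)\cdot\partial_x+\mu Av\cdot\partial_v .
\]
This is a reversible analytic spray, with coefficients $G=-\frac12\mu(v)A(v+y)$. It satisfies $S\mu=0$, and its geodesics are
\begin{equation}\label{geod}
\gamma(t)=e^{t\mu(v)A}(x+tv).
\end{equation}
The construction imitates Zermelo navigation in a rotating wind \cite{BRS,ShenK0}, which corresponds to $\mu=|v|$. Taking $\mu$ odd makes the spray reversible.

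We show that $S$ is $R$-flat. By continuity it suffices to work where $\mu\neq0$. Let $a=a(v)$ be a local vector-valued function with $d\mu(a)=0$, and put $a'=Sa-\mu Aa$. Then
\[
[S,a\cdot\partial_v]=-a\cdot\partial_x+a'\cdot\partial_v,\qquad [S,a\cdot\partial_x]=a'\cdot\partial_x .
\]
Applying the first identity to $\mu$ gives $d\mu(a')=0$. Choose a local frame $a_1,\dots,a_{n-1}$ of $\ker d\mu$, and set
\[
V_i=a_i\cdot\partial_v,\quad H_i=a_i\cdot\partial_x\quad(i<n),\qquad V_n=\CC,\quad H_n=S .
\]
Since $\CC\mu=\mu\neq0$, the $V_i$ form a vertical frame. For suitable functions $c^j_i$ we have
\begin{equation}\label{frame}
[S,V_i]=-H_i+c^j_iV_j,\qquad [S,H_i]=c^j_iH_j .
\end{equation}
These relations keep their form when the same invertible matrix function is applied to both families. Apply the one that turns $V_i$ into $\dv_i$, and compare with \eqref{br}. The first relation gives $H_i=\delta_i+(c^j_i-N^j_i)\dv_j$. The horizontal part of the second gives $2N^j_i-c^j_i=c^j_i$, so $H_i=\delta_i$. Its vertical part then gives $R^j_i=0$.

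Suppose that the geodesics were straight lines in some chart around the origin. In our coordinates we would then have $G^i=\Gamma^i_{jk}(x)y^jy^k+Py^i$, so $G^1y^2-G^2y^1$ would be a polynomial in $y$. But at $x=0$ and $y=(1,0,s,0,\dots,0)$ this expression equals $s^3/(1+s^2)$. Hence $S$ is not projectively flat near the origin.

\subsection{Reversible metrics of every constant curvature}

Keep the spray of the previous example, and let $v=v(x,y)$ be given by \eqref{yv}. For $\kappa\in\R$ put
\[
F_\kappa=\frac{\sqrt{(1+\kappa|x|^2)|v|^2-\kappa\langle x,v\rangle^2}}{1+\kappa|x|^2},\qquad
P_\kappa=-\frac{\kappa\langle x,v\rangle}{1+\kappa|x|^2}.
\]
As functions of $(x,v)$, these are the Riemannian metric of curvature $\kappa$ in projective coordinates and its projective factor. So they satisfy the flat system
\[
\partial_xF=\partial_v(PF),\qquad \partial_xP=P\partial_vP-\kappa F\partial_vF .
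\]
They are also invariant under simultaneous rotations of $x$ and $v$, so $S$ acts on them as $v\cdot\partial_x$. Contracting the flat system with $a_1,\dots,a_{n-1},v$ gives
\[
H_iF=V_i(PF),\qquad H_iP=PV_iP-\kappa FV_iF .
\]
After the change of frame used above, this is \eqref{system} for $S$. It holds where $\mu\neq0$, and hence everywhere by continuity.

Since $F_\kappa(0,y)=|y|$, the function $F_\kappa$ is a Finsler metric near the origin. Thus the $F_\kappa$ are reversible metrics of constant flag curvature $\kappa$. They all have the unparametrised geodesics \eqref{geod}, and none of them is projectively flat.

\subsection{A complete reversible metric of curvature $-1$ that is not a Hilbert metric}

By \eqref{geod} we have $|\gamma(t)|=|x+tv|$. So the exit times $t_\pm$ from the ball $|x|<\varepsilon$ are the roots of $|x+tv|^2=\varepsilon^2$, and formula \eqref{hilbert} becomes
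\[
F(x,y)=\frac{\sqrt{(\varepsilon^2-|x|^2)|v|^2+\langle x,v\rangle^2}}{\varepsilon^2-|x|^2},
\qquad\text{where } y=v+\frac{(v^3)^3}{|v|^2}\,Ax .
\]
By Theorem \ref{thm:complete}, for small $\varepsilon$ this is a complete, reversible, real analytic Finsler metric of flag curvature $-1$ on the ball. It is not projectively flat near the origin, so it is not a Hilbert metric in any coordinates. Hence, for $n\geq3$, the hypothesis of straight geodesics cannot be dropped from the Funk--Berwald characterisation of Hilbert geometries, even for reversible analytic metrics on a ball.

\end{document}
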